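\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\operatorname{La}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\mbin}{\binom{n}{\lfloor n/2\rfloor}}

\title{A short proof of the blow-up theorem for tree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree poset of height $h$ and let $x\in T$. Patk\'os recently proved that, for large $n$, every family of $(h-1+\eps)\mbin$ subsets of $[n]$ contains a weak copy of the rooted blow-up $T(x,\lfloor\delta n\rfloor)$, where $\delta=\delta(T,\eps)>0$. This had been conjectured by Patk\'os and Treglown. We give a short, self-contained proof: we map a blow-up with twice the required branching into the family by a random walk, and discard the elements that collide. The proof also shows that $\delta$ can be taken linear in $\eps$, which is best possible.
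\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, $2^{[n]}$ for its power set, and $A\sd B$ for the symmetric difference of $A$ and $B$.

\medskip

By Sperner's theorem, an antichain in $2^{[n]}$ has at most $\mbin$ members. Katona and Tarj\'an \cite{KT} began the study of the same question for other forbidden posets. A family $\F\subseteq2^{[n]}$ contains a \emph{weak copy} of a poset $P$ if there is an injection $\varphi:P\to\F$ with $\varphi(u)\subseteq\varphi(v)$ whenever $u\preceq v$. The largest size of a family with no such copy is denoted by $\La(n,P)$.

A finite poset $T$ is a \emph{tree poset} if its Hasse diagram, viewed as an undirected graph, is a tree. The \emph{height} $h(T)$ is the size of a largest chain in $T$.

\begin{theorem}[Bukh \cite{Bukh}]\label{thm:bukh}
Every tree poset $T$ satisfies $\La(n,T)=(h(T)-1+O(1/n))\mbin$.
\end{theorem}

Counting and random versions of this theorem were studied in \cite{BGW,JLSY,PT}. One route to them, proposed by Patk\'os and Treglown \cite{PT}, is to find a much larger tree in every family above Bukh's threshold.

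\begin{definition}
Root the Hasse diagram of a tree poset $T$ at $x\in T$, and let $b$ be a positive integer. The Hasse diagram of the \emph{blow-up} $T(x,b)$ is built outwards from a single copy of $x$. Whenever $z$ is a child of $y$ in $T$, each copy of $y$ receives its own $b$ copies of $z$ as children. They lie above it if $y\prec z$, and below it if $z\prec y$.
\end{definition}

Thus $T(x,1)=T$, and an element at distance $\rho$ from $x$ has $b^\rho$ copies. The next statement was conjectured in \cite{PT}, where it was verified for a special class of trees. Balogh, Garcia and Wigal \cite{BGW} obtained a version with $\log n$ in place of $\delta n$.

\begin{theorem}[Patk\'os \cite{P}]\label{thm:patkos}
For each tree poset $T$ and each $\eps>0$ there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and $x\in T$, then every $\F\subseteq2^{[n]}$ with $|\F|\ge(h(T)-1+\eps)\mbin$ contains a weak copy of $T(x,\lfloor\delta n\rfloor)$.
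\end{theorem}

Our aim is a simpler proof of Theorem~\ref{thm:patkos}. It gives the following sharper form.

\begin{theorem}\label{thm:main}
For each tree poset $T$ there is $c=c(T)>0$ with the following property. If $x\in T$, $0<\eps\le1$, and $b$ is an integer with $1\le b\le c\eps n$, then every $\F\subseteq2^{[n]}$ with $|\F|\ge(h(T)-1+\eps)\mbin$ contains a weak copy of $T(x,b)$.
\end{theorem}

Theorem~\ref{thm:patkos} follows with $\delta=c\min\{\eps,1\}$ and $n_0=\lceil2/\delta\rceil$.

The proof in \cite{P} extends $T$ to a saturated tree, sorts containments by their size difference, and extracts a sequence of containment graphs of large minimum degree. It then finds a gap among the size differences and cuts the tree at its long edges. The pieces are embedded in disjoint Hamming balls by random colouring and random allocation. We work with transition probabilities instead of degrees, so that one random map handles all size differences at once. None of the saturation, sorting, cutting, colouring or ball packing is needed.

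Several ingredients come from earlier work. Counting short chains of $\F$ along maximal chains is the method of Bukh \cite{Bukh}. Using consecutive members of $\F$, and charging each deleted set its Lubell mass, is the idea of \cite[Proposition~5]{P}, whose general proof is credited there to ChatGPT. Our Proposition~\ref{prop:steps} is a weighted variant of that argument. Tree-indexed random walks are due to Benjamini and Peres \cite{BP}, and Sudakov and Vondr\'ak \cite{SV} used a self-avoiding version to embed large trees in graphs. Lemma~\ref{lem:return} extends the familiar estimate for the return probability of the simple random walk on the hypercube.

\medskip

Throughout, $\C$ is a uniformly random maximal chain of $2^{[n]}$. The \emph{Lubell mass} of a family $\A\subseteq2^{[n]}$ is
\[
 \lambda(\A)=\E|\A\cap\C|=\sum_{A\in\A}\Pr(A\in\C)
 =\sum_{A\in\A}\binom n{|A|}^{-1}\ge|\A|\Big/\mbin .
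\]

\section{Proof of Theorem \ref{thm:main}}

There are three steps. Proposition~\ref{prop:steps} provides a random walk that moves up and down inside the family and is unlikely to make any particular move. Lemma~\ref{lem:return} shows that $k$ such moves cancel with probability $O((\eps n)^{-k/2})$. Finally, we run the walk along $T(x,2b)$. Among the elements at distance $k$ from a given element $u$, only $O(b^{k/2})$ are at least as close to the root as $u$. So $u$ is unlikely to collide with any of them, and a copy of $T(x,b)$ survives the removal of all collisions.

\begin{proposition}\label{prop:steps}
Let $h\ge2$, $0<\eps\le1$ and $K=2h^2/\eps$. Suppose that all members of $\A\subseteq2^{[n]}$ have size in $[n/3,2n/3]$ and that $\lambda(\A)\ge h-1+\eps/2$. Then there are nonempty families $\V_1,\dots,\V_h\subseteq\A$, not necessarily disjoint, and for all distinct $i,j\in[h]$ and all $A\in\V_i$ a probability distribution $p_{ij}(A,\cdot)$ on $\V_j$, such that:
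\begin{enumerate}
\item[(i)] $p_{ij}(A,\cdot)$ is supported on proper supersets of $A$ if $i<j$, and on proper subsets of $A$ if $i>j$;
\item[(ii)] $p_{ij}(A,B)\le K(3s/n)^s$ for all $B\in\V_j$ and all integers $1\le s\le|A\sd B|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\V_1,\dots,\V_h\subseteq\A$, a \emph{run} is a sequence $A_1\subsetneq\dots\subsetneq A_h$ of consecutive members of the chain $\A\cap\C$ with $A_i\in\V_i$ for all $i$. Choose the families $\V_i$ to maximize
\[
 \Phi=\E(\text{number of runs})-\frac1K\sum_{i=1}^h\lambda(\V_i).
\]
If every $\V_i$ equals $\A$, there are at least $|\A\cap\C|-(h-1)$ runs, so
\[
 \Phi\ge\Bigl(1-\frac{\eps}{2h}\Bigr)\lambda(\A)-(h-1)>0.
\]
The maximum is therefore positive, and the chosen families are all nonempty.

For $A\in\V_i$, let $E_{i,A}$ be the event that $A$ is the $i$th member of a run. There is at most one such run, since its members are consecutive. Deleting $A$ from $\V_i$ thus changes $\Phi$ by $\Pr(A\in\C)/K-\Pr(E_{i,A})$, and maximality gives
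\[
 \Pr(E_{i,A})\ge\Pr(A\in\C)/K.
\]
Let $p_{ij}(A,\cdot)$ be the distribution of the $j$th member of this run, conditional on $E_{i,A}$. Then (i) holds. For $B$ in the support, put $d=|A\sd B|$, and put $m=n-|B|$ if $i<j$ and $m=|B|$ if $i>j$. We have
\[
 p_{ij}(A,B)\le\frac{\Pr(A,B\in\C)}{\Pr(E_{i,A})}
 \le K\Pr(B\in\C\mid A\in\C)=K\binom{m+d}{d}^{-1}.
\]
Since $m\ge n/3$ and $\binom{m+d}d\ge\binom{m+s}s\ge(m/s)^s$ for $1\le s\le d$, this proves (ii).
\end{proof}

\begin{lemma}\label{lem:return}
Let $1\le K\le n$. Let $D_1,\dots,D_k$ be random nonempty subsets of $[n]$ such that
\[
 \Pr(D_t=S\mid D_1,\dots,D_{t-1})\le K(3s/n)^s
\]
for all $t\in[k]$, all $S\subseteq[n]$ and all integers $1\le s\le|S|$. Then
\[
 \Pr(D_1\sd\cdots\sd D_k=\varnothing)=O\bigl((K/n)^{k/2}\bigr),
\]
where the implied constant depends only on $k$.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it has at most $k$ elements, and \emph{large} otherwise. The conditional probability that $D_t=S$ is $O(Kn^{-|S|})$ for small $S$, and $O(Kn^{-k})$ for large $S$. We split the event $D_1\sd\cdots\sd D_k=\varnothing$ into two cases, and in both we use
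\begin{equation}\label{eq:sum}
 \sum_{S\subseteq[n]}n^{-|S|}=(1+1/n)^n<3.
\end{equation}

\emph{Some $D_t$ is large.} Fix the last such index $t$, for which there are $k$ choices, and condition on $D_1,\dots,D_{t-1}$. Each choice of small values $S_{t+1},\dots,S_k$ for the later sets leaves at most one large value of $D_t$ that makes the symmetric difference empty. The sets $D_t,\dots,D_k$ take these values with probability $O(K^kn^{-k}\prod_{i>t}n^{-|S_i|})$. Summing over the $S_i$ by \eqref{eq:sum}, we see that this case has probability $O((K/n)^k)$, which suffices as $K\le n$.

\emph{Every $D_t$ is small.} Put $U_t=D_1\cup\dots\cup D_{t-1}$ and $r_t=|D_t\cap U_t|$. Each element of $\bigcup_tD_t$ occurs in at least two of the sets, and $\sum_t r_t$ counts all its occurrences but the first. Hence $\sum_tr_t\ge\frac12\sum_t|D_t|\ge k/2$.

Given small $D_1,\dots,D_{t-1}$, we have $|U_t|\le k^2$. By \eqref{eq:sum}, the conditional probability that $D_t$ is small and $r_t=r$ is then at most
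\[
 O(K)\sum_{S:\,|S\cap U_t|=r}n^{-|S|}\le O(K)\cdot3\binom{k^2}{r}n^{-r}
 =O\bigl((K/n)^r\bigr)
\]
for $r\ge1$. For $r=0$ the bound $O((K/n)^r)$ is trivial. Multiplying over $t$, each of the at most $(k+1)^k$ possible sequences $(r_1,\dots,r_k)$ contributes $O((K/n)^{k/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=h(T)$. If $h=1$, then $T(x,b)$ is a single element, so assume $h\ge2$. All implied constants below depend only on $T$, and $c$ is chosen small in terms of them. With $K=2h^2/\eps$ we have $bK/n\le2h^2c\le1$; in particular $1\le K\le n$.

Let $\A$ consist of the members of $\F$ with size in $[n/3,2n/3]$. From $1\le c\eps n$ we see that $n\ge1/c$ is large and that $\eps\ge2/n$. By the Chernoff bound,
\[
 |\F\setminus\A|\le2e^{-n/18}2^n\le\frac1n\mbin\le\frac\eps2\mbin.
\]
Thus $\lambda(\A)\ge h-1+\eps/2$, and Proposition~\ref{prop:steps} supplies families $\V_i$ and distributions $p_{ij}$.

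\medskip\noindent
\emph{The random map.}
For $y\in T$, let $\ell(y)\in[h]$ be the largest size of a chain of $T$ with top element $y$, so that $y\prec z$ implies $\ell(y)<\ell(z)$. For a copy $u$ of $y$ in $T(x,2b)$, put $\ell(u)=\ell(y)$, and let $\rho(u)$ be the distance of $u$ from the root $x$ in the Hasse diagram.

Define $\varphi:T(x,2b)\to\A$ from the root outwards. Let $\varphi(x)$ be any member of $\V_{\ell(x)}$. If $v$ is a child of $u$, draw $\varphi(v)$ from $p_{\ell(u)\ell(v)}(\varphi(u),\cdot)$, using fresh randomness. By (i), $\varphi$ respects every edge of the Hasse diagram, so it is order-preserving.

\medskip\noindent
\emph{Collisions.}
Let $u,v\in T(x,2b)$ be at distance $k\ge1$, and let $w$ be the element of the $u$--$v$ path closest to the root. Condition on $\varphi(w)$. Reveal $\varphi$ along the path from $w$ to $u$, and then along the path from $w$ to $v$. Let $D_t$ be the symmetric difference of the images of the ends of the $t$th edge revealed. By (i) and (ii), the sets $D_1,\dots,D_k$ satisfy the hypothesis of Lemma~\ref{lem:return}. Their symmetric difference is $\varphi(u)\sd\varphi(v)$, and $k\le2|T|$, so
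\[
 \Pr(\varphi(u)=\varphi(v))=O\bigl((K/n)^{k/2}\bigr).
\]

Call $u$ \emph{bad} if $\varphi(u)=\varphi(v)$ for some $v\ne u$ with $\rho(v)\le\rho(u)$. A path of length $k$ from $u$ to an element $v$ with $\rho(v)\le\rho(u)$ first moves towards the root, and then takes at most $k/2$ steps away from it. Every element has at most $2b|T|$ children, so there are $O(b^{k/2})$ such paths. Therefore
\begin{equation}\label{eq:bad}
 \Pr(u\text{ is bad})\le\sum_{k=1}^{2|T|}O\bigl((bK/n)^{k/2}\bigr)=O(\sqrt c).
\end{equation}

\medskip\noindent
\emph{Discarding the bad elements.}
Starting from the leaves, define
\begin{equation}\label{eq:weight}
 W(u)=\mathbf 1[u\text{ is bad}]+\frac1b\sum_{v\text{ a child of }u}W(v).
\end{equation}
Then $W(x)$ is the sum of $b^{-\rho(u)}$ over the bad elements $u$. The same sum over all of $T(x,2b)$ is at most $|T|2^{|T|}$, because an element of $T$ at distance $\rho$ from $x$ has $(2b)^\rho$ copies. So \eqref{eq:bad} gives $\E W(x)=O(\sqrt c)$, which is less than $1$ for small $c$. Fix $\varphi$ with $W(x)<1$.

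If $W(u)<1$, then by \eqref{eq:weight} the element $u$ is not bad, and fewer than $b$ of its children have $W\ge1$. Hence in each group of $2b$ children of $u$ that are copies of one element of $T$, we can select $b$ with $W<1$. Making these selections from the root outwards, we obtain a copy of $T(x,b)$ in $T(x,2b)$ with no bad element. Of any two distinct elements with the same image, at least one is bad. So $\varphi$ is injective on this copy, and its image is a weak copy of $T(x,b)$ in $\F$.
\end{proof}

\section{Corollaries}

The counting, random and anti-Ramsey applications in \cite[Section~3]{P} use Theorem~\ref{thm:patkos} only through its statement, and we do not repeat them. We record instead a consequence of the sharper Theorem~\ref{thm:main}. Its case $b=1$ is Theorem~\ref{thm:bukh}, including the error term. Its lower bound shows that the linear dependence of $\delta$ on $\eps$ cannot be improved.

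\begin{corollary}
For each tree poset $T$ of height $h\ge2$ there is $C=C(T)$ such that, for all $x\in T$ and all integers $1\le b\le n/C$,
\[
 \Bigl(h-1+\frac{b-C}{n}\Bigr)\mbin\le\La(n,T(x,b))\le\Bigl(h-1+\frac{Cb}{n}\Bigr)\mbin .
\]
\end{corollary}

\begin{proof}
For the upper bound, take $C\ge1/c$ and apply Theorem~\ref{thm:main} with $\eps=b/(cn)$.

The lower bound uses the residue construction of Graham and Sloane \cite{GS}, as is standard for forks \cite{DK,KT}. A longest chain $y_1\prec\dots\prec y_h$ of $T$ is a path in the Hasse diagram. Reversing the order and complementing all sets if necessary, we may assume that $y_h$ is not the element of this path closest to $x$. Then $y_h$ is a child of $y_{h-1}$, so $T(x,b)$ has a chain of $h-1$ elements with $b$ further elements above its top.

Put $m=\lfloor(n-h)/2\rfloor$. Each of the layers $m+1,\dots,m+h$ of $2^{[n]}$ has $(1-O(1/n))\mbin$ members. Split the highest of them into $n$ classes according to the sum of the elements modulo $n$. Let $\F$ consist of the $b-1$ largest classes and the other $h-1$ layers. Then $\F$ has the required size if $C$ is large. The top of a chain of $h-1$ sets in $\F$ has size at least $m+h-1$, so it has at most one proper superset in each class, and at most $b-1$ in $\F$. Hence $\F$ contains no weak copy of $T(x,b)$.
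\end{proof}

\end{document}
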